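\documentclass[12pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FF}{\mathbb F}
\newcommand{\me}{\mathrm e}

\title{Rational exponents for Tur\'an densities\\ of hypergraph augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
The \emph{$r$-augmentation} $F(r)$ of a $t$-graph $F$ arises by extending all edges of $F$ with one common set of $r-t$ further vertices. If $F$ is a graph or a complete hypergraph, then the Tur\'an density $\pi(F(r))$ is known to behave in one of three ways as $r\to\infty$: it is identically $0$, it equals $r^{-1+o(1)}$, or it stays bounded away from~$0$.

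We show that every rational rate of decay occurs for general hypergraphs. Namely, for each rational $\alpha>0$ there is a single explicit hypergraph $F$ with $\pi(F(r))=r^{-\alpha+o(1)}$. Our upper and lower bounds differ by a polylogarithmic factor, and only by a constant factor when $\alpha$ is an integer.

The same method gives, for each rational $\alpha>0$ and all sufficiently large~$s$, a single $s$-graph whose Tur\'an number is $\Theta(n^{s-\alpha})$. For $\alpha>1$, this answers a question of Liu and Dai in large uniformities.
\end{abstract}

\section{Introduction}

Let $H$ be an \emph{$r$-graph}, that is, a family of $r$-element subsets of a finite vertex set. We write $\ex(n,H)$ for the largest number of edges that an $n$-vertex $r$-graph can have without containing a copy of $H$. The \emph{Tur\'an density} of $H$ is
\[
 \pi(H):=\lim_{n\to\infty}\ex(n,H)\Big/\binom nr .
\]
Few Tur\'an densities are known when $r\ge3$ (see the survey~\cite{Keevash11}). This has led to the study of $\pi(H)$ along natural sequences of hypergraphs whose uniformity grows.

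The simplest such sequences come from a fixed $t$-graph $F$. For $r\ge t$, take a set of $r-t$ vertices outside $V(F)$, called the \emph{stem}, and put it into all edges of~$F$. The result is the \emph{$r$-augmentation} (or \emph{suspension}) $F(r)$. Augmentations of complete hypergraphs are the \emph{daisies} of Bollob\'as, Leader and Malvenuto~\cite{BLM11}. They include the $r$-graph $H_k^r$ with $r+1$ vertices and $k$ edges, which was studied by Frankl and F\"uredi~\cite{FF84} and by Sidorenko~\cite{Sidorenko24}, among others. Recently, Pikhurko, Yang and Zhu~\cite{PYZ26} began a systematic investigation of $\pi(F(r))$ as a function of $r$ for general~$F$.

Three types of behaviour have been found so far. If $F$ is $t$-partite, then $\pi(F(r))=0$ for all $r$ by a theorem of Erd\H os~\cite{Erdos64}. At the other extreme, Ellis, Ivan and Leader~\cite{EIL24} proved that $\pi(F(r))$ is bounded away from $0$ when $F$ is a graph of chromatic number at least~$4$ or a complete $t$-graph on at least $t+2$ vertices; see~\cite{Pejic26} for further work on this regime. The remaining graphs and complete hypergraphs are covered by~\cite{PYZ26}, where it is shown that
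\begin{equation}\label{eq:PYZ}
 \pi(H_k^r)=\Theta(1/r)\quad\text{for every fixed $k\ge3$},
\end{equation}
and that $\pi(F(r))=r^{-1+o(1)}$ for every $3$-chromatic graph $F$. More generally, the lower bound $\pi(F(r))\ge r^{-1-o(1)}$ is proved there for every non-empty $t$-graph whose edge--vertex incidence matrix has zero kernel.

Let us say that $F$ has \emph{exponent} $\alpha$ if $\pi(F(r))=r^{-\alpha+o(1)}$ as $r\to\infty$. We are not aware of any earlier example with an exponent other than $0$ or $1$, and it is natural to ask whether the above trichotomy holds for all hypergraphs. Our main result shows that it fails in a strong way.

\begin{theorem}\label{thm:main}
For every rational $\alpha>0$, there are a uniform hypergraph $F$ and a constant $C$ such that, for all sufficiently large $r$,
\[
 \frac1{r^{\alpha}(\log r)^{C}}\le\pi(F(r))\le\frac C{r^{\alpha}}.
\]
In particular, every positive rational number is the exponent of a single hypergraph.
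\end{theorem}

This is an analogue of the rational exponents conjecture of Erd\H os and Simonovits, with the uniformity $r$ in the role of the number of vertices. That conjecture asks for a single graph with Tur\'an number $\Theta(n^{2-\alpha})$ for each rational $\alpha\in[0,1]$. Versions for finite forbidden families were obtained by Frankl~\cite{Frankl86} and Fitch~\cite{Fitch19} for hypergraphs, and by Bukh and Conlon~\cite{BukhConlon18} for graphs. The conjecture itself was settled in 2026, see~\cite{AB26,CJJ26}. Our proof does not use these theorems.

The hypergraphs in Theorem~\ref{thm:main} are easiest to describe through the complements of their edges. For a $k$-graph $J$, let $J^*$ be the hypergraph on $V(J)$ with edges $V(J)\setminus e$ for $e\in J$. Thus $J^*(r)$ has $r+k$ vertices, and the complements of its edges form a copy of $J$.

For integers $m\ge b\ge2$, define a bipartite graph $B_{b,m}$ as follows. One side consists of vertices $y_1,\dots,y_m$. The other side consists of a vertex $z_*$ adjacent to all of them and, for each $I\in\binom{[m]}b$, of $m$ vertices $z_{I,1},\dots,z_{I,m}$ with neighbourhood $\{y_i:i\in I\}$. For an integer $a\ge1$, replace these vertices by pairwise disjoint $a$-sets $Y_i$, $Z_*$ and $Z_{I,j}$, and replace each edge by the union of the two corresponding sets. Denote the resulting $2a$-graph by $J_{a,b,m}$. Since every positive rational can be written as $a/b$ with $b\ge2$, Theorem~\ref{thm:main} is a consequence of the next result.

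\begin{theorem}\label{thm:explicit}
Fix integers $a\ge1$ and $m\ge b\ge2$, and let $F:=J_{a,b,m}^*$. Then $\pi(F(r))=O(r^{-a/b})$. If $m>a!\,b!\,(a+1)^a$, then also
\[
 \pi(F(r))=\Omega\bigl(r^{-a/b}(\log r)^{-a(2a+1)}\bigr).
\]
\end{theorem}

When $a=1$, the $r$-graph $F(r)$ has $r+2$ vertices. So, while~\eqref{eq:PYZ} leaves only one rate of decay for $r$-graphs on $r+1$ vertices, a single extra vertex already produces infinitely many rates.

For integer exponents, a different construction removes the logarithmic factor. Let $M_{a,m}$ be the \emph{matching} formed by $m$ disjoint $a$-sets. Note that $M_{1,m}^*(r)=H_m^r$, so the following theorem extends~\eqref{eq:PYZ} for large $k$.

\begin{theorem}\label{thm:integer}
For all fixed $a\ge1$ and $m\ge3$, we have $\pi(M_{a,m}^*(r))=O(r^{-a})$. Moreover, for every $a\ge1$ there is $m_0$ such that, for every fixed $m\ge m_0$,
\[
 \pi(M_{a,m}^*(r))=\Theta(r^{-a}).
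\]
\end{theorem}

For example, $M_{2,3}^*$ is the \emph{expanded triangle} $\{1234,3456,1256\}$. It is not $4$-partite, yet its augmentations have density $O(r^{-2})$. Hence the zero kernel assumption in~\cite{PYZ26} cannot be weakened to being non-partite. More generally, $M^*_{\lfloor t/2\rfloor,3}(t)$ is a non-partite $t$-graph whose augmentations have density $O(r^{-\lfloor t/2\rfloor})$. A simple argument shows that the decay can never be much faster.

\begin{proposition}\label{pr:general}
If $r\ge t\ge2$ and a $t$-graph $F$ is not $t$-partite, then $\pi(F(r))\ge\frac12(2r^2)^{1-t}$.
\end{proposition}

Our method also applies to Tur\'an numbers in a fixed uniformity $s$. Liu and Dai~\cite{LiuDai26} asked for which rationals $\alpha$ there is a single $s$-graph with Tur\'an number $\Theta(n^{s-\alpha})$. They found one for each $\alpha\in[0,1]$, proved that none exists when $\lceil s/2\rceil<\alpha\le s-1$, and left the range $1<\alpha\le\lceil s/2\rceil$ open. We show that every rational $\alpha>0$ occurs once $s$ is large enough.

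\begin{theorem}\label{thm:fixed}
For all fixed integers $a\ge1$, $b\ge2$, $m>b!$ and $s\ge3a-1$,
\[
 \ex(n,J_{a,b,m}(s))=\Theta(n^{s-a/b}).
\]
\end{theorem}

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} collects notation and three elementary facts. All upper bounds are proved in Section~\ref{sec:upper}, by combining a theorem on sunflowers with dependent random choice. Section~\ref{sec:lower} gives the lower bounds in Theorems~\ref{thm:explicit} and~\ref{thm:fixed}, and Section~\ref{sec:integer} gives the lower bound in Theorem~\ref{thm:integer}. Proposition~\ref{pr:general} is proved in Section~\ref{sec:general}. We discuss what remains open in Section~\ref{sec:concluding}.

\section{Notation and elementary facts}\label{sec:notation}

We write $[n]:=\{1,\dots,n\}$ and $(n)_k:=n(n-1)\cdots(n-k+1)$. Logarithms are natural, and $\FF_q$ is the field of order $q$. A hypergraph $G$ is identified with its edge set, so $|G|$ counts its edges. Implicit constants may depend on $a,b,m,s$, but not on $r$ or $n$. We use Bertrand's postulate, that $[x,2x]$ contains a prime for every real $x\ge1$, without further comment.

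For an $r$-graph $G$ and a set $W$ of $r+k$ vertices, define the $k$-graph
\[
 G_W:=\Bigl\{E\in\tbinom Wk:W\setminus E\in G\Bigr\}.
\]
Directly from the definitions, for every $k$-graph $J$ and every $r\ge|V(J)|-k$,
\begin{equation}\label{eq:dual}
 G\text{ contains }J^*(r)\iff G_W\text{ contains $J$ for some $(r+k)$-set }W.
\end{equation}

A \emph{blowup} of $G$ replaces the vertices by disjoint parts and the edges by complete $r$-partite $r$-graphs. Suppose that $G$ has $N\ge r^2$ vertices and that all its blowups are $H$-free. Taking equal parts whose size tends to infinity, and using $(N)_r/N^r\ge1-\binom r2/N\ge1/2$, we obtain
\begin{equation}\label{eq:blowup}
 \pi(H)\ge\frac{r!\,|G|}{N^r}\ge\frac12\,|G|\Big/\binom Nr.
\end{equation}

Given $a\ge1$ and an element $x$ of any field, put $\V v(x):=(x,x^2,\dots,x^a)$. The following fact underlies the $B_a$-sets of Bose and Chowla~\cite{BoseChowla62} and the constant weight codes of Graham and Sloane~\cite{GrahamSloane80}.

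\begin{lemma}\label{lem:newton}
In a field of characteristic larger than $a$, for each given $k\le a$, the sum $\V v(x_1)+\dots+\V v(x_k)$ determines the multiset $\{x_1,\dots,x_k\}$.
\end{lemma}

\begin{proof}
The integers $1,\dots,k$ are invertible in the field. So Newton's identities express the coefficients of $\prod_{i=1}^k(X-x_i)$ through the first $k$ power sums of $x_1,\dots,x_k$.
\end{proof}

\section{Upper bounds via sunflowers and dependent random choice}\label{sec:upper}

The main aim of this section is the following result, from which the upper bound in Theorem~\ref{thm:explicit} will follow by averaging.

\begin{theorem}\label{thm:upper}
For all fixed integers $a\ge1$, $m\ge b\ge2$ and $s\ge3a-1$, we have $\ex(n,J_{a,b,m}(s))=O(n^{s-a/b})$.
\end{theorem}

The case $a=1$, $s=2$ is the estimate $\ex(n,B_{b,m})=O(n^{2-1/b})$ of F\"uredi~\cite{Furedi91}; see also Alon, Krivelevich and Sudakov~\cite{AKS03}. Our proof follows the dependent random choice argument behind that estimate. The additional difficulty for $a\ge2$ is that the $a$-sets have to be disjoint, while a large family of $a$-sets may consist of sets through a single vertex. We deal with this by applying a sunflower theorem twice.

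A \emph{sunflower with $w$ petals} will always mean a copy of $M_{a,w}(k)$ for some $k$. Its \emph{petals} are the $w$ disjoint $a$-sets, and its \emph{kernel} is the stem. Frankl and F\"uredi~\cite{FF85} proved that $\ex(n,M_{a,w}(k))=\Theta(n^{\max\{a-1,k-a\}})$ for fixed $a,k$ and $w\ge2$; see also~\cite[Theorem~1]{BBS23}. We need the following case.

\begin{theorem}[Frankl and F\"uredi~\cite{FF85}]\label{thm:FF}
For all integers $a\ge1$, $k\ge2a-1$ and $w\ge2$, there is a constant $C(a,k,w)$ such that $\ex(n,M_{a,w}(k))\le C(a,k,w)\,n^{k-a}$ for all~$n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}

Write $J:=J_{a,b,m}$ and $w_1:=|V(J)|$. By Ramsey's theorem, there is $R$ such that every colouring of $\binom{[R]}b$ with $\binom{s-a}a$ colours has a monochromatic $m$-set. Put
\[
 w_2:=aR^2,\qquad C_1:=C(a,s-a,w_1),\qquad C_2:=C(a,s,w_2).
\]
The constants $C_1$ and $C_2$ exist because $s-a\ge2a-1$. Finally, choose $C\ge2C_2$ so large that
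\[
 \eta:=C_1(2/C)^b\le\frac1{2R^b}.
\]
Let $G$ be an $s$-graph on $[n]$ with $|G|\ge Cn^{s-a/b}$. We find a copy of $J(s)$ in $G$.

Repeatedly remove from $G$ the edges of a sunflower with $w_2$ petals, for as long as this is possible. By Theorem~\ref{thm:FF}, at most $C_2n^{s-a}\le|G|/2$ edges remain at the end. For an $(s-a)$-set $X$, let $L(X)$ be the family of all petals of the removed sunflowers with kernel $X$. Then $X\cup Y\in G$ for every $Y\in L(X)$, and
\begin{equation}\label{eq:Lsum}
 \sum_X|L(X)|\ge\frac C2\,n^{s-a/b}.
\end{equation}
Also, $L(X)$ is an edge-disjoint union of matchings of size $w_2$, so
\begin{equation}\label{eq:spread}
 \text{every vertex lies in at most $|L(X)|/w_2$ members of $L(X)$.}
\end{equation}

For an ordered $b$-tuple $\V Y$ of $a$-subsets of $[n]$, with repetitions allowed, consider the $(s-a)$-graph
\[
 K(\V Y):=\{X:\V Y\in L(X)^b\}.
\]
Call a pair $(X,\V Y)$ with $X\in K(\V Y)$ \emph{good} if $X$ is an edge of some sunflower with $w_1$ petals in $K(\V Y)$, and \emph{bad} otherwise. For a fixed $\V Y$, the sets $X$ that give bad pairs form an $(s-a)$-graph with no such sunflower. By Theorem~\ref{thm:FF}, there are at most $C_1n^{s-2a}$ of them. Hence there are at most $C_1n^{s-2a+ab}$ bad pairs in total. On the other hand, by~\eqref{eq:Lsum} and convexity, the number of all pairs is
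\[
 \sum_X|L(X)|^b\ge n^{s-a}\Bigl(\frac C2\,n^{a-a/b}\Bigr)^b=\Bigl(\frac C2\Bigr)^bn^{s-2a+ab}.
\]
So the proportion of bad pairs is at most $\eta$. We can therefore fix a set $X$ with $L(X)\ne\emptyset$ such that $(X,\V Y)$ is bad for at most $\eta|L(X)|^b$ tuples $\V Y\in L(X)^b$.

Choose $Y_1,\dots,Y_R\in L(X)$ independently and uniformly at random. For $I\in\binom{[R]}b$, let $\V Y_I:=(Y_i)_{i\in I}$, listed in the increasing order of the indices. By~\eqref{eq:spread}, the probability that some two of the chosen sets intersect is at most $\binom R2a/w_2<1/2$. The probability that $(X,\V Y_I)$ is bad for some $I$ is at most $\binom Rb\eta\le1/2$. Fix an outcome for which neither event occurs.

For every $I\in\binom{[R]}b$, take a sunflower with $w_1$ petals in $K(\V Y_I)$ that has $X$ as an edge. Its kernel $D_I$ is an $(s-2a)$-subset of $X$, so there are $\binom{s-a}a$ possibilities for it. By the choice of $R$, after relabelling we may assume that $D_I$ is the same set $D$ for all $I\in\binom{[m]}b$.

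We take $D$ as the stem and put $Z_*:=X\setminus D$. The sets $D,Z_*,Y_1,\dots,Y_m$ are pairwise disjoint, and $D\cup Z_*\cup Y_i\in G$ for all $i\in[m]$. It remains to choose the sets $Z_{I,j}$, which we do one at a time. For each $I\in\binom{[m]}b$, the sunflower supplies $w_1$ pairwise disjoint $a$-sets $Z$ such that $Z\cap D=\emptyset$ and $D\cup Z\cup Y_i\in G$ for all $i\in I$. At every step, fewer than $w_1$ vertices outside $D$ have been used, so one of these sets avoids all of them. This completes a copy of $J(s)$.\qed

\subsection{Deriving the upper bounds in Theorems~\ref{thm:explicit} and~\ref{thm:integer}}

We use the following averaging argument. Reductions of this kind are familiar from Tur\'an problems in the hypercube~\cite{Conlon10,JohnsonTalbot10}. The idea of taking $s$ larger than $k$, so that a theorem of Frankl and F\"uredi becomes applicable, is due to Leader and Long~\cite{LeaderLong14}.

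\begin{lemma}\label{lem:average}
Let $J$ be a $k$-graph, let $s\ge k$ and let $r\ge|V(J)|-k$. Then
\[
 \pi(J^*(r))\le\ex(r+s,J(s))\Big/\binom{r+s}s.
\]
\end{lemma}

\begin{proof}
Let $G$ be a $J^*(r)$-free $r$-graph on $n\ge r+s$ vertices, and let $W$ be an $(r+s)$-set. If $G_W$ contained a copy of $J(s)$ with stem $D$, then $G_{W\setminus D}$ would contain $J$, contrary to~\eqref{eq:dual}. Hence $|G_W|\le\ex(r+s,J(s))$. The average of $|G_W|$ over all choices of $W$ is $\binom{r+s}s|G|/\binom nr$, and the lemma follows.
\end{proof}

Lemma~\ref{lem:average} with $s=3a-1$ and Theorem~\ref{thm:upper} give $\pi(J^*_{a,b,m}(r))=O(r^{-a/b})$. The same lemma with $s=2a-1$ and Theorem~\ref{thm:FF} give $\pi(M^*_{a,m}(r))=O(r^{-a})$.

\section{Lower bounds via norms and checksums}\label{sec:lower}

Throughout this section, $a\ge1$ and $b\ge2$ are fixed. The algebraic input is the theorem behind the norm graphs.

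\begin{theorem}[Koll\'ar, R\'onyai and Szab\'o~\cite{KRS96}]\label{thm:KRS}
Let $q$ be a prime power and let $\mathrm N(x):=x^{1+q+\dots+q^{b-1}}$ be the norm from $\FF_{q^b}$ to $\FF_q$. For any distinct $d_1,\dots,d_b\in\FF_{q^b}$, at most $b!$ elements $x\in\FF_{q^b}$ satisfy $\mathrm N(x+d_i)=1$ for all $i\in[b]$.
\end{theorem}

\begin{lemma}\label{lem:S}
For every prime $p$, the additive group $\Gamma:=(\FF_{p^b})^a$ has a subset $S$ with $|S|\ge|\Gamma|/p^a$ such that, for any distinct $d_1,\dots,d_b\in\Gamma$, at most $b!$ elements $x\in\Gamma$ satisfy $x+d_i\in S$ for all $i\in[b]$.
\end{lemma}

\begin{proof}
Put $q:=p^a$. Both $\Gamma$ and $\FF_{q^b}$ are vector spaces of dimension $ab$ over $\FF_p$, so we may identify their additive groups. Let $S$ be the set of elements of norm~$1$. It has $(q^b-1)/(q-1)\ge q^{b-1}$ elements, and Theorem~\ref{thm:KRS} gives the required property.
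\end{proof}

The point of this lemma is that $\Gamma$ is large enough for the power sums in Lemma~\ref{lem:newton}, while $S$ has density about $|\FF_{p^b}|^{-a/b}$. In a fixed uniformity, nothing more is needed.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The upper bound is Theorem~\ref{thm:upper}. For large $n$, take a prime $p>a$ with $n^{1/b}/2\le p\le n^{1/b}$, and let $\Gamma$ and $S$ be as in Lemma~\ref{lem:S}. For $E\subseteq\FF_{p^b}$, put $\sigma(E):=\sum_{x\in E}\V v(x)\in\Gamma$. By averaging, there is $\theta\in\Gamma$ such that the $s$-graph
\[
 \Bigl\{E\in\tbinom{\FF_{p^b}}s:\sigma(E)+\theta\in S\Bigr\}
\]
has at least $p^{-a}\binom{p^b}s=\Omega(n^{s-a/b})$ edges. Suppose that it contains $J_{a,b,m}(s)$ with stem $D$, and let $I:=[b]$. By Lemma~\ref{lem:newton}, distinct $a$-sets have distinct values of~$\sigma$. Thus the $b$ elements $d_i:=\sigma(D)+\sigma(Y_i)+\theta$ with $i\in I$ are distinct, and so are the $m$ elements $x_j:=\sigma(Z_{I,j})$. Since $x_j+d_i\in S$ for all $i$ and $j$, and $m>b!$, this contradicts Lemma~\ref{lem:S}.
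\end{proof}

\subsection{Construction via two checksums}

We turn to the lower bound in Theorem~\ref{thm:explicit}. Here the field has only about $r$ elements, while the number of vertices tends to infinity. The field elements can therefore serve only as labels, and many vertices of an edge will share their label with other vertices of that edge. To control these repetitions, we follow the scheme of~\cite[Section~5]{PYZ26}: the first checksum depends on the labels, and the second one is built from colourings of the label classes. The differences are that our first checksum may take any value in a translate of $S$, and that the second one has to control up to $a$ label classes simultaneously.

Let $r$ be sufficiently large, let $n\ge r$, and put $\ell:=\lceil\log r\rceil$. Choose primes $p,p_1,p_2$ with
\begin{equation}\label{eq:primes}
 r^{1/b}\le p\le2r^{1/b},\qquad \ell^2\le p_1\le2\ell^2,\qquad 2\ell p_1^a\le p_2\le4\ell p_1^a.
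\end{equation}
All three exceed $a$. Let $\Gamma$ and $S$ be given by Lemma~\ref{lem:S} for the prime $p$. Choose the maps
\[
 \gamma:[n]\to\FF_{p^b}\qquad\text{and}\qquad h_1,\dots,h_{2\ell}:[n]\to\FF_{p_1}
\]
independently and uniformly at random. For $A\subseteq[n]$ and $z\in\FF_{p^b}$, let $A_z:=A\cap\gamma^{-1}(z)$. The \emph{first checksum} of an arbitrary set $A\subseteq[n]$ is
\[
 \sigma_1(A):=\sum_{x\in A}\V v(\gamma(x))\in\Gamma.
\]

Call a set $X\subseteq[n]$ \emph{separated} if at least one of the maps $h_i$ is injective on $X$. In this case, let $i(X)$ be the least such index, and define the \emph{colour} of $X$ by
\[
 c(X):=\Bigl(i(X),\ \sum_{x\in X}\V v\bigl(h_{i(X)}(x)\bigr)\Bigr)\in[2\ell]\times\FF_{p_1}^a.
\]
There are $2\ell p_1^a\le p_2$ possible colours. We fix an injection of the set of colours into $\FF_{p_2}$ and use it to regard colours as elements of this field. If every set $A_z$ is separated, then we say that the \emph{second checksum} of $A$ is defined and equals
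\[
 \sigma_2(A):=\sum_{z\in\FF_{p^b}}\V v\bigl(c(A_z)\bigr)\in\FF_{p_2}^a.
\]

Finally, choose $\theta\in\Gamma$ and $\kappa\in\FF_{p_2}^a$ uniformly, independently of each other and of all earlier choices. Let $G$ be the $r$-graph on $[n]$ in which an $r$-set $A$ is an edge if and only if
\[
 \sigma_1(A)+\theta\in S,\quad\text{$\sigma_2(A)$ is defined,}\quad\text{and}\quad\sigma_2(A)=\kappa.
\]

The purpose of the second checksum is captured by the next lemma. Put
\[
 \mu:=a!\,(a+1)^a.
\]

\begin{lemma}\label{lem:twins}
For every outcome, every $(r+a)$-set $U\subseteq[n]$ and every $g\in\Gamma$, at most $\mu$ sets $Z\in G_U$ satisfy $\sigma_1(Z)=g$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the family of these $a$-sets $Z$, and assume that it is non-empty. By Lemma~\ref{lem:newton}, all $Z\in\mathcal Z$ have the same multiset of labels. Hence neither the numbers $a_z:=|Z_z|$ nor the set $D:=\{z:a_z>0\}$ depend on $Z\in\mathcal Z$. Note that $\sum_{z\in D}a_z=a$, so $|D|\le a$.

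If $z\notin D$, then $(U\setminus Z)_z=U_z$ for every $Z\in\mathcal Z$. Since $\sigma_2(U\setminus Z)=\kappa$, we get
\[
 \sum_{z\in D}\V v\bigl(c(U_z\setminus Z)\bigr)=\kappa-\sum_{z\notin D}\V v\bigl(c(U_z)\bigr).
\]
The right-hand side does not depend on $Z$. By Lemma~\ref{lem:newton}, applied in $\FF_{p_2}$, it determines the multiset of the $|D|$ colours on the left. So there are at most $a!$ possibilities for the function $z\mapsto c(U_z\setminus Z)$ on $D$.

Fix one such function and consider the sets $Z\in\mathcal Z$ that give rise to it. Let $z\in D$, and write the colour of $U_z\setminus Z$ as $(i,\V u)$. Then
\[
 \sum_{x\in Z_z}\V v(h_i(x))=\sum_{x\in U_z}\V v(h_i(x))-\V u.
\]
By Lemma~\ref{lem:newton}, now applied in $\FF_{p_1}$, this determines the multiset of the $a_z$ values that $h_i$ takes on $Z_z$. As $h_i$ is injective on $U_z\setminus Z$, it takes each value at most $a+1$ times on $U_z$. Thus there are at most $(a+1)^{a_z}$ possibilities for $Z_z$. Multiplying over $z\in D$, we obtain $|\mathcal Z|\le a!\,(a+1)^a$.
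\end{proof}

The bound $\mu$ cannot be replaced by $1$, because two vertices on which $\gamma$ and all $h_i$ agree are interchangeable. This explains the shape of $B_{b,m}$. In a complete bipartite graph with $b$ vertices on one side, two of the corresponding $a$-sets could have the same first checksum, and then Lemma~\ref{lem:S} would not apply. In $B_{b,m}$, the vertex $z_*$ forces the sets $Y_i$ to have many different checksums, and we are free to select any $b$ of them.

\begin{lemma}\label{lem:free}
If $m>b!\,\mu$, then every outcome of $G$ is $J^*_{a,b,m}(r)$-free.
\end{lemma}

\begin{proof}
Suppose not. By~\eqref{eq:dual}, there is an $(r+2a)$-set $W$ such that $G_W$ contains a copy of $J_{a,b,m}$. Denote its $a$-sets by $Y_i$, $Z_*$ and $Z_{I,j}$ as before.

All of $Y_1,\dots,Y_m$ belong to $G_U$ for $U:=W\setminus Z_*$. By Lemma~\ref{lem:twins}, each element of $\Gamma$ occurs at most $\mu$ times among $\sigma_1(Y_1),\dots,\sigma_1(Y_m)$. Since $m>b\mu$, there is $I\in\binom{[m]}b$ such that the elements
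\[
 d_i:=\sigma_1(W)-\sigma_1(Y_i)+\theta,\qquad i\in I,
\]
are distinct.

Fix any $i_0\in I$. All of $Z_{I,1},\dots,Z_{I,m}$ belong to $G_{U'}$ for $U':=W\setminus Y_{i_0}$. By Lemma~\ref{lem:twins} again, the elements $x_j:=-\sigma_1(Z_{I,j})$ take at least $m/\mu>b!$ different values. However, $W\setminus(Y_i\cup Z_{I,j})$ is an edge of $G$ for all $i\in I$ and $j\in[m]$, so
\[
 x_j+d_i=\sigma_1\bigl(W\setminus(Y_i\cup Z_{I,j})\bigr)+\theta\in S.
\]
This contradicts Lemma~\ref{lem:S}.
\end{proof}

\subsection{Estimating the expected size of \texorpdfstring{$G$}{G}}

Fix an $r$-set $A\subseteq[n]$. We first show that $\sigma_2(A)$ is defined with probability at least $1/2$. There are $p^b\ge r$ labels, so the probability that some $\ell+1$ vertices of $A$ have the same label is at most
\[
 \binom r{\ell+1}r^{-\ell}\le\frac r{(\ell+1)!}\le\frac14
\]
for large $r$. Condition on a map $\gamma$ for which this does not happen. A given map $h_i$ is injective on a given set $A_z$ with probability at least $1-\binom\ell2/p_1\ge1/2$. By independence, $A_z$ fails to be separated with probability at most $4^{-\ell}$. At most $r\le\me^\ell$ of the sets $A_z$ are non-empty, so all of them are separated except with probability at most $(\me/4)^\ell\le1/4$. This proves the claim.

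Since $\theta$ and $\kappa$ are uniform and independent of the checksums,
\begin{equation}\label{eq:prob}
 \mathbb P(A\in G)\ge\frac12\cdot\frac{|S|}{|\Gamma|}\cdot\frac1{p_2^a}\ge\frac1{2p^ap_2^a}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The upper bound was proved in Section~\ref{sec:upper}. Let $m>a!\,b!\,(a+1)^a=b!\,\mu$. By~\eqref{eq:prob} and Lemma~\ref{lem:free}, for every $n\ge r$ there is an $F(r)$-free $r$-graph on $[n]$ with at least $\binom nr/(2p^ap_2^a)$ edges. By~\eqref{eq:primes}, we have $p^a\le2^ar^{a/b}$ and $p_2\le2^{a+2}\ell^{2a+1}$. Letting $n\to\infty$ gives
\[
 \pi(F(r))\ge\frac1{2p^ap_2^a}=\Omega\bigl(r^{-a/b}(\log r)^{-a(2a+1)}\bigr).\qedhere
\]
\end{proof}

\section{Lower bounds for integer exponents}\label{sec:integer}

In this section we complete the proof of Theorem~\ref{thm:integer}. The main idea comes from~\cite[Section~3]{PYZ26}: one attaches to an $r$-set a vector supported on that set, in such a way that the vectors attached to the subsets of any slightly larger set lie in a space of small dimension. That paper intersects the resulting lines with a cap. Our spaces have dimension $a$, and we intersect them with a random variety, as in the random algebraic method of Bukh~\cite{Bukh15}.

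We need the following standard consequence of the Lang--Weil bound. It can be found in~\cite[Section~2]{BukhConlon18}, and a detailed proof is also given in~\cite[Section~2]{LiuDai26}.

\begin{lemma}\label{lem:LW}
For all positive integers $a$ and $d$, there is a constant $T$ such that the following holds for every sufficiently large prime $q$. Any $a$ polynomials of degree at most $d$ in $a$ variables over $\FF_q$ have either at most $T$ or at least $q/2$ common zeros in $\FF_q^a$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
The upper bound was proved in Section~\ref{sec:upper}. Let $T$ be given by Lemma~\ref{lem:LW} for $d:=3a$, and let $m\ge\max\{T+1,3\}$. For large $r$, put $N:=r^2$ and take a prime $q$ with $r\le q\le2r$. Choose, independently and uniformly at random, an $r\times N$ matrix $L$ over $\FF_q$ and polynomials $P_1,\dots,P_a$ over $\FF_q$ of degree at most $3a$ in $N$ variables. For $W\subseteq[N]$, let
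\[
 \Pi_W:=\{\V c\in\FF_q^N:L\V c=\mathbf 1\text{ and }c_x=0\text{ for all }x\notin W\},
\]
where $\mathbf 1$ is the all-$1$ vector.

Call an $r$-set $A$ \emph{admissible} if the columns of $L$ indexed by $A$ are linearly independent and the unique vector $\V c_A\in\Pi_A$ has no zero coordinate in $A$. If an $(r+a)$-set $W$ contains an admissible set, then $\Pi_W$ is an affine space of dimension $a$. Call such a set $W$ \emph{heavy} if $P_1,\dots,P_a$ have more than $T$ common zeros in $\Pi_W$. Let $G$ consist of the admissible sets $A$ that lie in no heavy set and satisfy $P_1(\V c_A)=\dots=P_a(\V c_A)=0$.

We first check that all blowups of $G$ are $M^*_{a,m}(r)$-free. Suppose that an $(r+a)$-set $W$ contains an edge of $G$. Then $W$ is not heavy. Each edge $A\subseteq W$ gives a common zero $\V c_A\in\Pi_W$, and different edges give different zeros because $A$ is the support of $\V c_A$. So $W$ contains at most $T<m$ edges, and $G$ is $M^*_{a,m}(r)$-free. Since $m\ge3$, any two vertices of $M^*_{a,m}(r)$ lie in a common edge. Hence a copy of this $r$-graph in a blowup of $G$ would meet each part at most once, and would give a copy in $G$ itself.

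Next, we estimate the probability that a fixed $r$-set $A$ is an edge. The columns indexed by $A$ are linearly independent with probability $\prod_{i=1}^r(1-q^{-i})\ge1-1/(q-1)\ge1/2$. Conditional on this, $\V c_A$ is uniformly distributed on the non-zero vectors supported in $A$. It therefore has no zero coordinate in $A$ with probability at least $(1-1/q)^r\ge1/4$. Thus $A$ is admissible with probability at least $1/8$.

Condition on a matrix $L$ for which $A$ is admissible, and put $h:=3a+1$. Given $h$ distinct points of $\FF_q^N$ and one of these points, some product of $h-1$ affine functions vanishes at all the other points but not at the chosen one. So polynomials of degree at most $3a$ can take arbitrary values at the $h$ points. It follows that the values of $P_1,\dots,P_a$ at these points are independent and uniform. In particular, $\V c_A$ is a common zero with probability $q^{-a}$.

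Let $W\supseteq A$ be an $(r+a)$-set, and let $X$ be the number of common zeros in $\Pi_W$. Since $|\Pi_W|=q^a$, we have $\mathbb E\,(X)_h\le(q^a)^hq^{-ah}=1$. If $W$ is heavy, then Lemma~\ref{lem:LW}, applied after an affine parametrisation of $\Pi_W$, gives $X\ge q/2$. In that case $(X)_h\ge(q/3)^h$ for large $q$. By Markov's inequality, $W$ is heavy with probability at most $(3/q)^h$. There are at most $N^a\le q^{2a}$ choices of $W$, so the conditional probability that $A\in G$ is at least
\[
 q^{-a}-3^hq^{2a-h}=q^{-a}-3^hq^{-a-1}\ge\frac1{2q^a}.
\]
Thus some outcome satisfies $|G|\ge\binom Nr/(16q^a)$. By~\eqref{eq:blowup},
\[
 \pi(M^*_{a,m}(r))\ge\frac1{32q^a}\ge\frac1{32(2r)^a}.\qedhere
\]
\end{proof}

\section{Augmentations of non-partite \texorpdfstring{$t$}{t}-graphs}\label{sec:general}

Proposition~\ref{pr:general} follows by blowing up a code of Graham and Sloane~\cite{GrahamSloane80}.

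\begin{proof}[Proof of Proposition~\ref{pr:general}]
Take a prime $N$ with $r^2\le N\le2r^2$. Partition the $r$-subsets of $\FF_N$ according to their first $t-1$ power sums, and let $G$ be a largest class. Then $|G|\ge\binom Nr/N^{t-1}$. By Lemma~\ref{lem:newton} with $a=t-1$, any two distinct edges $A,A'\in G$ satisfy $|A\setminus A'|\ge t$.

Suppose that a blowup of $G$ contains $F(r)$, and map each vertex of this copy to the vertex of $G$ whose part contains it. Every edge of the copy is mapped bijectively onto an edge of $G$, and all these edges contain the image of the stem, which has $r-t$ vertices. Hence the images of any two edges of $F$ are either equal or disjoint. Number the vertices of each image by $1,\dots,t$. Pulling this numbering back to $F$, and numbering isolated vertices arbitrarily, shows that $F$ is $t$-partite. This is a contradiction, so~\eqref{eq:blowup} gives $\pi(F(r))\ge\frac12N^{1-t}\ge\frac12(2r^2)^{1-t}$.
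\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our results concern the order of magnitude of $\pi(F(r))$. They do not determine the asymptotic value of $r\pi(H_3^r)$, which was asked for in~\cite{PYZ26}.

For non-integer $\alpha$, we were not able to remove the logarithmic factor from Theorem~\ref{thm:main}. It comes from the second checksum, and some correction of this kind seems unavoidable in our construction. The first checksum does not distinguish vertices with the same label, and a typical $r$-set has a label class of size about $\log r/\log\log r$. The construction of Section~\ref{sec:integer} has no such classes, but we do not see how to make it exclude $J^*_{a,b,m}(r)$ at density $\Omega(r^{-a/b})$.

\begin{problem}
Is there a hypergraph $F$ with $\pi(F(r))=\Theta(r^{-1/2})$?
\end{problem}

The uniformity of the hypergraph in Theorem~\ref{thm:main} depends on $\alpha$. By Proposition~\ref{pr:general}, it has to grow as $\alpha\to\infty$, but we know of no such restriction for bounded~$\alpha$. The trichotomy from the Introduction holds for $t=2$, and the expanded triangle shows that it fails for every $t\ge4$. This leaves one case.

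\begin{problem}
Which exponents occur for $3$-graphs? Is there a fixed $t$ for which $t$-graphs have infinitely many different exponents?
\end{problem}

Finally, we do not know whether every non-partite hypergraph has an exponent, or whether an exponent can be irrational.

\end{document}
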